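\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\CD}{\mathrm{CD}}
\newcommand{\MCP}{\mathrm{MCP}}
\newcommand{\BM}{\mathrm{BM}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[No Ricci bounds for the Kobayashi metric]{The Kobayashi Metric of a Typical Convex Domain Has No Lower Ricci Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

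\begin{document}

\begin{abstract}
Ohta proved that Hilbert geometries have Ricci curvature bounded below in the sense of Lott--Sturm--Villani, with constants depending only on the dimension. We show that the complex counterpart of his theorem is false, whatever reference measure is used. For $n\ge2$, the Kobayashi distance of a Baire-typical bounded convex domain in $\CC^n$ satisfies no curvature-dimension condition and no measure contraction property, even locally. The half-ball is an explicit domain with no such bound.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A bounded convex domain in $\RR^n$ carries the Hilbert distance, and a bounded convex domain in $\CC^n$ carries the Kobayashi distance. The two constructions are closely parallel \cite{Ko}. Both give Finsler metrics which are rarely Riemannian and, in general, not smooth. Lower Ricci bounds nevertheless make sense for them, through the curvature-dimension condition $\CD(K,N)$ of Lott--Villani \cite{LV} and Sturm \cite{St}. This condition involves a reference measure, and on a smooth Finsler manifold it amounts to a bound on the weighted Ricci curvature \cite{Oh09}.

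In the real case the answer is as good as one could hope. Ohta \cite{Oh13} showed that the Hilbert geometry of a smooth strongly convex domain in $\RR^n$, with Lebesgue measure, satisfies $\CD(K,N)$ for every $N>n$, where
\[ K=-(n-1)-\frac{(n+1)^2}{N-n}. \]
As $K$ does not depend on the domain, the bound passes to all bounded convex domains by approximation. In this paper we settle the corresponding complex question: \emph{does the Kobayashi distance of every bounded convex domain in $\CC^n$ admit a reference measure with a lower Ricci bound?} For $n=1$ it does, since the space is then a hyperbolic plane. We have not seen the question for $n\geq2$ formally posed in print, and we know of no earlier result that decides it.

Let $\cC_n$ be the set of bounded convex domains in $\CC^n$, with the Hausdorff distance between closures. This is a locally compact metric space, so its residual subsets are dense. We write $k_D$ for the Kobayashi distance of $D$. Our main result is the following; the terms in it are defined below.

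\begin{theo}\label{theo:main}
Let $n\ge2$. For a residual set of domains $D\in\cC_n$, no Radon measure on $D$ is a Brunn--Minkowski measure on any nonempty open subset of $D$. In particular, for such $D$ there is no Radon measure $m$ of full support for which $(D,k_D,m)$ satisfies $\CD(K,\infty)$, $\CD(K,N)$ or $\MCP(K,N)$, for any $K\in\RR$ and $N\in(1,\infty)$.
\end{theo}

Some hypothesis on the support is needed, since one could otherwise take the area measure of an isometrically embedded hyperbolic plane. The phenomenon already occurs in a very simple domain.

\begin{theo}\label{theo:half}
Let $n\ge2$ and $H=\{z\in\CC^n:|z|<1,\ \re z_1>0\}$. There is no Radon measure $m$ of full support for which $(H,k_H,m)$ satisfies $\CD(K,\infty)$, $\CD(K,N)$ or $\MCP(K,N)$, for any $K\in\RR$ and $N\in(1,\infty)$.
\end{theo}

The analogue of Ohta's theorem also fails in the smooth setting in which he stated it.

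\begin{coro}\label{coro:smooth}
Fix $n\ge2$, $K\in\RR$ and $N\in(1,\infty)$. The domains in $\cC_n$ which carry a Radon measure of full support satisfying $\MCP(K,N)$ or $\CD(K,N)$ form a nowhere dense set. In particular, arbitrarily close to the ball there are smooth strongly convex domains which carry no such measure.
\end{coro}

\subsection{Ricci Bounds and the Brunn--Minkowski Inequality}
We recall only what we use, and refer to \cite{Vi} for the general theory. Let $(X,d)$ be a proper geodesic space and $m$ a Radon measure on it. For compact $A,B\subset X$ and $t\in(0,1)$, the set of $t$-intermediate points is the compact set
\[ Z_t(A,B)=\{z: d(a,z)=t\,d(a,b),\ d(z,b)=(1-t)\,d(a,b)\text{ for some }a\in A,\ b\in B\}. \]

The condition $\CD(K,\infty)$ requires that any two compactly supported probability measures $\mu_0,\mu_1$ of finite entropy be joined by a geodesic $\mu_t$ for the Wasserstein distance $W_2$ along which
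\[ \Ent(\mu_t|m)\le(1-t)\Ent(\mu_0|m)+t\Ent(\mu_1|m)-\tfrac K2\,t(1-t)\,W_2(\mu_0,\mu_1)^2 . \]
Here $\Ent(\rho m|m)=\int\rho\log\rho\,dm$. Take for $\mu_0,\mu_1$ the normalized restrictions of $m$ to $A,B$. Then $\mu_t$ is concentrated on $Z_t(A,B)$, so $\Ent(\mu_t|m)\ge-\log m(Z_t(A,B))$ by Jensen's inequality. If $A\cup B$ has diameter at most $L$, we obtain
\begin{equation}\label{eq:cd}
m(Z_t(A,B))\ge e^{-|K|L^2/8}\,m(A)^{1-t}m(B)^t .
\end{equation}

For finite $N$, both $\CD(K,N)$ and the measure contraction property $\MCP(K,N)$ imply, when $m$ has full support, that
\begin{equation}\label{eq:mcp}
m(Z_t(\{x\},B))\ge c(K,N,L)\,t^N m(B)
\end{equation}
for compact sets $B$ within distance $L$ of $x$, where $c(K,N,L)>0$; see \cite{Oh07,St}. We isolate a common consequence of these two inequalities.

\begin{defi}\label{defi:bm}
Let $U\subset X$ be open and $j\in\mathbb N$. We say that $m$ satisfies $\BM_j$ on $U$ if
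\begin{equation}\label{eq:bm}
m(Z_t(A,B))\ge\big(t(1-t)\big)^j\,m(A)^{1-t}m(B)^t
\end{equation}
for all compact $A,B\subset U$ and all $t\in(0,1)$. If this holds for some $j$, and $U\subset\supp m$, we call $m$ a \emph{Brunn--Minkowski measure on $U$}.
\end{defi}

Since $t(1-t)\le1/4$, inequality \eqref{eq:cd} gives $\BM_j$ on each bounded open set for large $j$. So does \eqref{eq:mcp}, applied once from a point of $A$ and once from a point of $B$. In both cases $j$ depends only on the curvature parameters and the diameter of the set. Thus the second sentence of Theorem \ref{theo:main} follows from the first.

\subsection{Metric Structure of $(D,k_D)$}
Let $\Delta$ be the unit disc, with the distance $k_\Delta$ induced by $|d\zeta|/(1-|\zeta|^2)$. Holomorphic maps do not increase the Kobayashi distance. A \emph{complex geodesic} of $D$ is a holomorphic map $\Delta\to D$ which is isometric. For $D\in\cC_n$, the space $(D,k_D)$ is proper, any two points lie on a complex geodesic, and $k_D$ equals the Carath\'eodory distance \cite{Le81,Le82,JP}. By the last fact and the Schwarz lemma, a holomorphic map $\Delta\to D$ which preserves the distance of one pair of distinct points is a complex geodesic. The next lemma is well known.

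\begin{lemm}\label{lemm:unique}
If $D\in\cC_n$ is strictly convex, then any $x,y\in D$ have exactly one $t$-intermediate point $\gamma(x,y,t)$, and $\gamma$ is continuous on $D\times D\times[0,1]$.
\end{lemm}

\begin{proof}
Suppose that $z_1\ne z_2$ and $k_D(x,z_1)=k_D(x,z_2)=s$. Take complex geodesics with $\psi_i(0)=x$ and $\psi_i(\tanh s)=z_i$. Their radial limits differ almost everywhere, so the radial limits of $(\psi_1+\psi_2)/2$ lie in $D$ almost everywhere. This map is therefore not a complex geodesic, and $k_D(x,(z_1+z_2)/2)<s$. If $z_1,z_2$ were both $t$-intermediate, this inequality and its analogue at $y$ would contradict the triangle inequality. Continuity follows from uniqueness and properness.
\end{proof}

We call a domain \emph{smooth strongly convex} if its boundary is $C^\infty$ with positive principal curvatures. Such domains are dense in $\cC_n$. For them we use the following results of Lempert \cite{Le81}; see also \cite[Chapter 2.6]{Ab}. We write $v\cdot w=\sum v_iw_i$.

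\begin{theo}[Lempert]\label{theo:lempert}
Let $D_0\in\cC_n$ be smooth strongly convex, with outer unit normal $\nu$.
\begin{enumerate}
\item Each complex geodesic $\varphi$ extends to a smooth embedding of $\overline\Delta$ with $\varphi(\partial\Delta)\subset\partial D_0$. There is a holomorphic $\tilde\varphi:\Delta\to\CC^n$, smooth on $\overline\Delta$, such that $\tilde\varphi\cdot\varphi'=1$ and $\bar\zeta\tilde\varphi(\zeta)$ is a positive multiple of $\overline{\nu(\varphi(\zeta))}$ for $|\zeta|=1$.
\item For each point $p$ and vector $v\neq0$ there is exactly one complex geodesic with $\varphi(0)=p$ and $\varphi'(0)\in\RR_{>0}\,v$. The closed images of two complex geodesics through $p$ either coincide or meet only at $p$.
\item For $x\ne y$ there is exactly one complex geodesic $\varphi_{x,y}$ sending $0$ to $x$ and a positive number to $y$. It depends smoothly on $(x,y)$, and continuously in the uniform norm on $\overline\Delta$. In particular, $\gamma(x,y,t)=\varphi_{x,y}(\tanh(t\,k_{D_0}(x,y)))$ is smooth for $x\ne y$.
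\end{enumerate}
\end{theo}

\subsection{Heuristics}
Apart from Ohta's theorem, there are two reasons to expect a positive answer. First, any two points of a convex domain lie on a hyperbolic plane of curvature $-4$ which is a holomorphic retract. Second, convex domains are uniformly squeezing \cite{Fr,KZ}. As a result $k_D$ is bi-Lipschitz to the complete K\"ahler--Einstein metric, with constants depending only on $n$ \cite{Ye}, and that metric has constant Ricci curvature. So $k_D$ has the usual coarse consequences of a Ricci bound, such as local volume doubling and a local Poincar\'e inequality.

The difference from the real case is that a line meets the boundary in two points, whereas a complex geodesic meets it in a circle. The shape of the boundary can change along that circle. Suppose that we may perturb the disc transversally by $\delta^{\beta(\eta)}$ at the boundary point $\eta$, at a cost of $\delta^2$ in length. For a flat piece of boundary $\beta=0$, for a round piece $\beta=1$, and for a sharp edge $\beta=2$. The perturbation is holomorphic, so its size at an interior point is about $\delta^{\beta(\zeta)}$, where $\beta(\zeta)$ is the harmonic extension. A Brunn--Minkowski inequality would force this exponent to be convex along every hyperbolic geodesic, and it is not.

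To refute a curvature bound by a degenerating family of sets with too few intermediate points is a technique used by Juillet \cite{Ju} for the Heisenberg group and by Chodosh \cite{Ch} for the entropic measure on Wasserstein space. We apply it in Proposition \ref{prop:tube}, where the transversal estimate is a form of the classical two-constants theorem. To handle every reference measure, we show in Proposition \ref{prop:density} that \eqref{eq:bm} forces a bounded positive density. In linear spaces, results of that kind go back to Borell \cite{Bo}.

\section{Proof of Theorem \ref{theo:main}}

We first show that a disc along which the boundary changes shape is incompatible with \eqref{eq:bm} for measures comparable to Lebesgue measure. We then remove the assumption on the measure, construct a dense family of domains with such discs, and conclude by a category argument. Throughout, $B(x,r)$ is a Euclidean ball and
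\[ T=\{e^{i\theta}:\pi/4\le\theta\le3\pi/4\}. \]

\subsection{Tubes Around a Disc}
The case $b=1$ of the following definition is used for Theorem \ref{theo:main}, and the case $b=0$ for Theorem \ref{theo:half}.

\begin{defi}\label{defi:type}
Let $D=\{\Theta<0\}\in\cC_n$, where $\Theta:\CC^n\to\RR$ is convex. Let $\varphi:\Delta\to D$ be a holomorphic immersion, continuous on $\overline\Delta$. Let $P(\zeta)$ be a holomorphic family of linear projections of $\CC^n$, continuous on $\overline\Delta$, with range $E_\zeta$ and, for $\zeta\in\Delta$, kernel $\CC\varphi'(\zeta)$. Let $f:D\to\Delta$ be holomorphic, with
\[ f(z)=\zeta\iff z-\varphi(\zeta)\in E_\zeta\qquad(z\in D,\ \zeta\in\Delta), \]
and put $X(z)=z-\varphi(f(z))$. For $b\in\{0,1\}$, we call $\varphi$ a \emph{disc of type $b$} if such data exist and satisfy the following.
\begin{enumerate}
\item[(i)] $|X(z)|\le C(1-|f(z)|)^{b/2}$ on $D$.
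\item[(ii)] Each closed arc $T'$ in the interior of $T$ has a neighborhood $O\subset\CC$ such that $|X(z)|\le C(1-|f(z)|)^{(b+1)/2}$ whenever $f(z)\in O$.
\item[(iii)] For each open arc $T''\supset T$ there are $C,s_0>0$ such that, for $\eta\in\partial\Delta$ and $Y\in E_\eta$ with $|Y|\le s_0$,
\[ \Theta(\varphi(\eta)+Y)\le\begin{cases}C|Y|^{2/(b+1)}&\text{if }\eta\in T'',\\ C\,b\,|Y|^2&\text{otherwise.}\end{cases} \]
\end{enumerate}
\end{defi}

\begin{prop}\label{prop:tube}
Let $n\ge2$, and let $\varphi$ be a disc of type $b$ in $D$. Suppose that $c\,\Leb\le m\le C\,\Leb$ on a neighborhood $V$ of $\varphi(0)$, with $c>0$. Then there are compact sets $A_\delta,B_\delta\subset V$ of positive measure such that
\[ \lim_{\delta\to0}\frac{m(Z_{1/2}(A_\delta,B_\delta))}{m(A_\delta)^{1/2}\,m(B_\delta)^{1/2}}=0 . \]
\end{prop}

\begin{proof}
Fix $\lambda\in(0,1)$ with $\varphi(\pm\lambda)$ in the interior of $V$. The average of the Poisson kernels at $\lambda$ and $-\lambda$ is
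\[ \frac{1-\lambda^4}{1-2\lambda^2\cos2\theta+\lambda^4}, \]
which is less than $1$ on $T$. So the harmonic measures of $T$ at $\pm\lambda$ have average less than $1/4$, its value at $0$. By approximating $b+1_T$ from above and $T$ from inside, we find a closed arc $T'$ in the interior of $T$, an open arc $T''\supset T$, and a smooth function $\alpha>b$ on $\partial\Delta$ with $\alpha\ge b+1$ on $T''$, whose harmonic extension satisfies
\begin{equation}\label{eq:gap}
\frac{\alpha(-\lambda)+\alpha(\lambda)}2<b+\omega,\qquad\text{where }\omega=\frac{|T'|}{2\pi}.
\end{equation}
From now on $\delta$ is small, and constants do not depend on it.

For $\mu\in\{-\lambda,0,\lambda\}$, consider the boxes
\[ Q(\mu;s,w)=\{\varphi(\zeta)+Y:\ |\re\zeta-\mu|\le s^2,\ |\im\zeta|\le s,\ Y\in E_\zeta,\ |Y|\le w\}. \]
The map $(\zeta,Y)\mapsto\varphi(\zeta)+P(\zeta)Y$ on $\Delta\times E_\mu$ is a local biholomorphism at $(\mu,0)$. Hence, for small $s$ and $w$, the box lies in $V$ and has measure comparable to $s^3w^{2n-2}$. Put
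\[ A_\delta=Q(-\lambda;\delta,\delta^{\alpha(-\lambda)}),\qquad B_\delta=Q(\lambda;\delta,\delta^{\alpha(\lambda)}). \]
We will prove that
\begin{equation}\label{eq:incl}
Z_{1/2}(A_\delta,B_\delta)\subset Q(0;C\delta,C\delta^{b+\omega}).
\end{equation}
By \eqref{eq:gap} and $n\ge2$, the ratio in the statement is then bounded by a positive power of $\delta$.

Let $x\in A_\delta$ and $y\in B_\delta$, and let $z$ be a midpoint of $x$ and $y$. Write $\zeta_x,\zeta_y,\zeta$ for their images under $f$, and $\ell=k_\Delta(0,\lambda)$.

\emph{Step 1: the distance from $x$ to $y$.} Let $G=\exp((\alpha+i\tilde\alpha)\log\delta)$, where $\tilde\alpha$ is a harmonic conjugate of $\alpha$. Then $G$ is continuous on $\overline\Delta$ and $|G|=\delta^\alpha$. Since $\alpha(\zeta_x)=\alpha(-\lambda)+O(\delta)$, the vector $X(x)/G(\zeta_x)$ is bounded, and likewise $X(y)/G(\zeta_y)$. Let $L:\CC\to\CC^n$ be the complex affine map taking these values at $\zeta_x$ and $\zeta_y$. It is bounded on $\overline\Delta$. The disc
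\[ \chi(\eta)=\varphi(\eta)+G(\eta)P(\eta)L(\eta) \]
sends $\zeta_x$ to $x$ and $\zeta_y$ to $y$. For $|\eta|=1$, the vector $\chi(\eta)-\varphi(\eta)$ lies in $E_\eta$ and has length at most $C\delta^{\alpha(\eta)}$. By (iii), $\Theta\circ\chi\le C\delta^2$ on $\partial\Delta$, and so on $\Delta$, because $\Theta\circ\chi$ is subharmonic.

By convexity, $(1-s)\chi+s\varphi(0)$ maps $\Delta$ into $D$ when $s$ is a large constant times $\delta^2$. This modification moves $x$ and $y$ by $O(\delta^2)$, so
\begin{equation}\label{eq:upper}
k_D(x,y)\le k_\Delta(\zeta_x,\zeta_y)+C\delta^2=2\ell+O(\delta^2).
\end{equation}
In the last equality we used that $k_\Delta$ is invariant under complex conjugation, so the imaginary parts do not contribute to first order.

\emph{Step 2: the position of $\zeta$.} Since $f$ does not increase distances, $k_\Delta(\zeta_x,\zeta)$ and $k_\Delta(\zeta,\zeta_y)$ are at most $\frac12k_D(x,y)$. Let $\zeta_*=O(\delta)$ be the hyperbolic midpoint of $\zeta_x$ and $\zeta_y$. Nonpositive curvature and \eqref{eq:upper} give
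\[ k_\Delta(\zeta,\zeta_*)^2\le\tfrac12k_\Delta(\zeta_x,\zeta)^2+\tfrac12k_\Delta(\zeta,\zeta_y)^2-\tfrac14k_\Delta(\zeta_x,\zeta_y)^2\le C\delta^2, \]
so $|\zeta|\le C\delta$. Taylor expansion now yields
\[ k_\Delta(\zeta_x,\zeta)=\ell+\re\zeta+O(\delta^2),\qquad k_\Delta(\zeta,\zeta_y)=\ell-\re\zeta+O(\delta^2). \]
Both numbers are at most $\ell+C\delta^2$. Therefore $|\re\zeta|\le C\delta^2$, and
\begin{equation}\label{eq:almost}
\ell-C\delta^2\le k_\Delta(\zeta_x,\zeta)\le k_D(x,z)\le\ell+C\delta^2 .
\end{equation}

\emph{Step 3: the size of $X(z)$.} Let $M(w)=(w-\zeta)/(1-\bar\zeta w)$. Take a complex geodesic $\psi$ of $D$ with $\psi(0)=z$ and $\psi(\eta_x)=x$, rotated so that $\eta_x$ is a positive multiple of $M(\zeta_x)$. Put $F=f\circ\psi$. By the Schwarz lemma, $M(F(\eta))=\eta\,u(\eta)$ with $u$ holomorphic and $|u|\le1$. By \eqref{eq:almost}, $|\eta_x|=\lambda+O(\delta^2)$ and
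\[ u(\eta_x)=|M(\zeta_x)|/|\eta_x|\ge1-C\delta^2 . \]
Harnack's inequality gives $\re(1-u(0))\le C\delta^2$. So the positive harmonic function $h=\delta^2+\re(1-u)$ has mean at most $C\delta^2$ on the circle $\eta=(1-\delta^2)e^{i\theta}$.

We have $|1-u|^2\le2\re(1-u)$. Also $|M^{-1}(w)-w|\le C\delta$ and $1-|M^{-1}(w)|\le C(1-|w|)$ on $\Delta$. Hence, on that circle,
\[ 1-|F(\eta)|\le Ch(\eta),\qquad|F(\eta)-e^{i\theta}|\le Ch(\eta)^{1/2}. \]
Consider the bounded holomorphic map $W=X\circ\psi$. By (i), $|W|\le Ch^{b/2}$ on the circle. If $e^{i\theta}\in T'$, then $|W|\le Ch^{(b+1)/2}$. Indeed, when $h(\eta)$ is below a small constant we have $F(\eta)\in O$ and (ii) applies, and otherwise the bound is trivial. With $\beta=b+1_{T'}\le2$, it follows that
\[ \log|W(\eta)|\le C+\tfrac12\beta(e^{i\theta})\log h(\eta)\le C+\beta(e^{i\theta})\log\delta+\frac{h(\eta)}{\delta^2}. \]
We average over $\theta$ and use that $\log|W|$ is subharmonic. This gives $|X(z)|=|W(0)|\le C\delta^{b+\omega}$, which together with Step 2 proves \eqref{eq:incl}.
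\end{proof}

\subsection{The Measure Has a Density}
A priori, a measure could be singular along the disc in a way that compensates for the varying exponent. We exclude this using other geodesics, along which $D$ looks smooth.

\begin{prop}\label{prop:density}
Let $D\subset D_0$ be domains in $\cC_n$, with $D_0$ smooth strongly convex, and let $p\in D$. Suppose that $D_0$ has a complex geodesic $\varphi_1$ with $\varphi_1(0)=p$ such that $\varphi_1(\overline\Delta)$ is disjoint from the closure of $D_0\setminus D$. If $m$ is a Brunn--Minkowski measure for $k_D$ on a neighborhood $U$ of $p$, then $c\,\Leb\le m\le C\,\Leb$ near $p$, for some $c,C>0$.
\end{prop}

\begin{proof}
Let $d=2n$, and let $\gamma$ be the geodesic map of $D_0$. By Theorem \ref{theo:lempert}(3), there are disjoint closed balls $N_0,N_1\subset U$, centered at $p$ and at a nearby point of $\varphi_1(\Delta)$, such that $\varphi_{x,y}(\Delta)\subset D$ for $x\in N_0$ and $y\in N_1$. For such pairs $k_D(x,y)=k_{D_0}(x,y)$. Since $k_D\ge k_{D_0}$, every $t$-intermediate point for $k_D$ is one for $k_{D_0}$, and so equals $\gamma(x,y,t)$.

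Put $M_r(x)=r^{-d}m(\overline B(x,r))$. The map $\gamma$ is Lipschitz on $N_0\times N_1\times[0,1]$. So \eqref{eq:bm} gives a constant $\Lambda\ge1$ such that
\begin{equation}\label{eq:step}
M_{\Lambda r}(\gamma(x,y,t))\ge\Lambda^{-d}\big(t(1-t)\big)^jM_r(x)^{1-t}M_r(y)^t
\end{equation}
whenever $\overline B(x,r)\subset N_0$ and $\overline B(y,r)\subset N_1$. Moreover:
\begin{equation}\label{eq:pigeon}
\text{for nonempty open }O\subset U,\qquad\liminf_{r\to0}\,\sup_{x\in O}M_r(x)>0 .
\end{equation}
To see this, cover a compact subset of $O$ of positive measure by $Cr^{-d}$ balls of radius $r$ centered in it.

For $\mathbf y=(y_1,\dots,y_d)$ and $\mathbf t=(t_1,\dots,t_d)$, define
\[ x_0=x,\qquad x_i=\gamma(x_{i-1},y_i,t_i),\qquad\Phi(x,\mathbf y,\mathbf t)=x_d . \]
At $\mathbf t=0$ we have $\Phi=x$ and $\partial_{t_i}\Phi=v(x,y_i)$, where $v(x,y)=\partial_t\gamma(x,y,0)$. The map $y\mapsto v(p,y)$ is continuous, and injective by Theorem \ref{theo:lempert}(2). By invariance of domain, we can choose $y_1^*,\dots,y_d^*$ in the interior of $N_1$ so that the vectors $v(p,y_i^*)$ are linearly independent over $\RR$.

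Take a small closed ball $N$ about $p$, then a small $\tau>0$, and put $\mathbf t^*=(\tau,\dots,\tau)$. We can arrange the following three properties.
\begin{itemize}
\item For $x$ near $N$, $\mathbf y$ near $\mathbf y^*$ and $\mathbf t\in[0,2\tau]^d$, all the $x_i$ stay in a compact subset of the interior of $N_0$.
\item The matrix $\partial_{\mathbf t}\Phi(x,\mathbf y^*,\mathbf t^*)$ is invertible for $x\in N$.
\item There is $x^*\in N$ with $\Phi(x^*,\mathbf y^*,\mathbf t^*)=p$.
\end{itemize}
The last holds because $\Phi(\cdot,\mathbf y^*,\mathbf t^*)$ tends to the identity in $C^1$ as $\tau\to0$.

Fix $x'\in N$. By the implicit function theorem, there are open neighborhoods $O$ of $x'$, $O_i$ of $y_i^*$ and $V$ of $\Phi(x',\mathbf y^*,\mathbf t^*)$ with the following property. For all $x\in O$, $y_i\in O_i$ and $z\in V$, there is $\mathbf t\in[\tau/2,2\tau]^d$ with $\Phi(x,\mathbf y,\mathbf t)=z$. Given a small $r$, use \eqref{eq:pigeon} to choose $y_i\in O_i$ with $M_r(y_i)\ge c$. Now apply \eqref{eq:step} successively with radii $r,\Lambda r,\dots,\Lambda^{d-1}r$. With $\theta=(1-2\tau)^d$, we obtain
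\begin{equation}\label{eq:spread}
M_{\Lambda^dr}(z)\ge c\min\{M_r(x),M_r(x)^\theta\}\qquad(x\in O,\ z\in V),
\end{equation}
where $c>0$ is independent of $r$, $x$ and $z$.

First take $x'=x^*$, so that $p\in V$, and choose $x$ by \eqref{eq:pigeon}. Then $M_R\ge c$ on $V$ for all small $R$, and so $m\ge c\,\Leb$ on $V$ by differentiation of measures. Next take $x'=p$. By Fubini's theorem, $\int_VM_R\,d\Leb\le Cm(N_0)$ for small $R$. Integrating \eqref{eq:spread} over $z\in V$ shows that $M_r\le C$ on $O$ for all small $r$. Hence $m\le C\,\Leb$ on $O$.
\end{proof}

\subsection{Sharpening a Domain Along an Arc}

\begin{prop}\label{prop:sharp}
Let $n\ge2$, let $D_0\in\cC_n$ be smooth strongly convex, and let $p\in D_0$. Arbitrarily close to $D_0$ there are strictly convex domains $D\ni p$ which carry no Brunn--Minkowski measure on any neighborhood of $p$.
\end{prop}

\begin{proof}
Let $\varphi$ and $\varphi_1$ be complex geodesics of $D_0$ with $\varphi(0)=\varphi_1(0)=p$ and different images. Define
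\[ P(\zeta)v=v-(\tilde\varphi(\zeta)\cdot v)\,\varphi'(\zeta),\qquad g_z(\zeta)=\tilde\varphi(\zeta)\cdot(\varphi(\zeta)-z). \]
Then $P(\zeta)$ is the projection onto $E_\zeta=\{v:\tilde\varphi(\zeta)\cdot v=0\}$ with kernel $\CC\varphi'(\zeta)$. For $|\zeta|=1$, the space $E_\zeta$ is tangent to $\partial D_0$ at $\varphi(\zeta)$. Theorem \ref{theo:lempert}(1) and strong convexity give $\kappa>0$ such that
\begin{equation}\label{eq:strong}
\re\big(\bar\zeta g_z(\zeta)\big)\ge\kappa|z-\varphi(\zeta)|^2\qquad(|\zeta|=1,\ z\in\overline{D_0}).
\end{equation}
By the argument principle, for $z\in D_0$ the function $g_z$ has exactly one zero $f(z)$ in $\Delta$, and $f$ is holomorphic. This is Lempert's left inverse of $\varphi$. It has the property required in Definition \ref{defi:type}.

Let $\Theta_0+1$ be the Minkowski gauge of $D_0$ about $p$. For small $\eps>0$ put
\[ \sigma(z)=\max_{\zeta\in T}\Big[\eps\big|P(\zeta)(z-\varphi(\zeta))\big|+\eps|z-\varphi(\zeta)|^2-\re\big(\bar\zeta g_z(\zeta)\big)\Big], \]
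and let $\Theta=\max\{\Theta_0,\sigma\}$ and $D=\{\Theta<0\}$. The function $\sigma-\eps|z|^2$ is convex, so $D$ is strictly convex. By \eqref{eq:strong}, every point of $D_0\setminus D$ is within distance $C\eps$ of $\varphi(T)$. Thus $D\to D_0$ as $\eps\to0$. By Theorem \ref{theo:lempert}(2), the hypothesis of Proposition \ref{prop:density} on $\varphi_1$ holds for small $\eps$.

Since $P(\zeta)\varphi'(\zeta)=0$ and $\varphi$ is a smooth embedding of $\overline\Delta$,
\[ |P(\zeta)(\varphi(\eta)-\varphi(\zeta))|\le C|\eta-\zeta|^2\le C|\varphi(\eta)-\varphi(\zeta)|^2 . \]
Combining this with \eqref{eq:strong}, we get for small $\eps$
\begin{equation}\label{eq:sigma}
\sigma(\varphi(\eta))\le-\frac\kappa2\min_{\zeta\in T}|\varphi(\eta)-\varphi(\zeta)|^2\qquad(\eta\in\overline\Delta).
\end{equation}
In particular $\varphi(\Delta)\subset D$. We fix such an $\eps$ and check that $\varphi$ is a disc of type $1$ in $D$.

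Let $z\in D$ and $\zeta=f(z)$. We may assume $\zeta\ne0$, and we put $\zeta^*=\zeta/|\zeta|$. Since $g_z(\zeta)=0$, we have $|g_z(\zeta^*)|\le C(1-|\zeta|)$. So \eqref{eq:strong} gives $|z-\varphi(\zeta^*)|^2\le C(1-|\zeta|)$, which implies (i). If $\zeta^*\in T$, then $\sigma(z)<0$ gives
\[ \eps\,|P(\zeta^*)(z-\varphi(\zeta^*))|\le|g_z(\zeta^*)|\le C(1-|\zeta|). \]
The vector on the left differs from $X(z)=P(\zeta)(z-\varphi(\zeta))$ by $O(1-|\zeta|)$. This proves (ii).

For (iii), let $|\eta|=1$ and let $Y\in E_\eta$ be small. We have $\Theta_0(\varphi(\eta)+Y)\le C|Y|^2$ because $Y$ is tangent to $\partial D_0$. By \eqref{eq:sigma} and the Lipschitz continuity of $\sigma$, the number $\sigma(\varphi(\eta)+Y)$ is at most $C|Y|$, and it is negative when $\eta\notin T''$.

Now suppose that $m$ is a Brunn--Minkowski measure on a neighborhood of $p$. By Proposition \ref{prop:density}, it is comparable to Lebesgue measure near $p$. Proposition \ref{prop:tube} then contradicts \eqref{eq:bm} at $t=1/2$.
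\end{proof}

\subsection{The Category Argument}\label{subsect:baire}
Consider triples $s=(p,r,R)$, where $p\in\CC^n$ has rational coordinates and $0<2r<R$ are rational. Let $\cU_s\subset\cC_n$ be the open set of domains with $\overline B(p,2r)\subset D$ and $\overline D\subset B(p,R)$. Put $U=B(p,r)$. Comparison with inscribed discs and with the ball $B(p,R)$ gives, for $D\in\cU_s$,
\begin{equation}\label{eq:compare}
k_D(x,y)\le|x-y|/r\quad(x,y\in U),\qquad|x-y|\le R\,k_D(x,y)\quad(x,y\in D).
\end{equation}
In particular, all intermediate points of pairs in $U$ lie in $\{k_D(p,\cdot)\le2\}$. Let $W_D=\{k_D(p,\cdot)<3\}$. Put $r_0=r/(4n)$, fix $\eps>0$ with
\begin{equation}\label{eq:eps}
\eps(3+10nR/r)\le r_0/2,
\end{equation}
and fix a finite $\eps$-dense subset $\mathcal P$ of $\overline B(p,r/2)$.

Let $\cF_{s,j}$ be the set of $D\in\cU_s$ which carry a Radon measure $m$ satisfying $\BM_j$ on $U$ and
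\[ m(W_D)\le1,\qquad m(\overline B(q,\eps))\ge1/j\quad(q\in\mathcal P). \]
Inequality \eqref{eq:bm} is unchanged when $m$ is scaled, and it weakens as $j$ grows. So every domain which carries a Brunn--Minkowski measure on a nonempty open set belongs to one of the countably many sets $\cF_{s,j}$. Theorem \ref{theo:main} therefore follows from the next statement.

\begin{prop}\label{prop:nowhere}
Each $\cF_{s,j}$ is nowhere dense in $\cC_n$.
\end{prop}

\begin{proof}
Suppose not. By Proposition \ref{prop:sharp}, the closure of $\cF_{s,j}$ contains a strictly convex $D\in\cU_s$ with no Brunn--Minkowski measure on any neighborhood of $p$. Take $D_i\in\cF_{s,j}$ tending to $D$, with measures $m_i$ as above.

\emph{Step 1: passing to the limit.} The domain $D_i$ lies between two dilates of $D$ about $p$ whose ratios tend to $1$. Hence $k_{D_i}\to k_D$ locally uniformly. Each compact subset of $W_D$ lies in $W_{D_i}$ for large $i$. Along a subsequence, then, $m_i$ converges on $W_D$ to a finite measure $m$, in duality with compactly supported continuous functions. We extend $m$ by zero. It satisfies $m(\overline B(q,\eps))\ge1/j$ for $q\in\mathcal P$.

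The set $\{k_{D_i}(p,\cdot)\le2\}$ is connected, and for large $i$ it misses $\{k_D(p,\cdot)=5/2\}$. It therefore lies in a fixed compact subset of $W_D$. Let $A,B\subset U$ be compact, and let $A',B'\subset U$ be compact neighborhoods of them. The intermediate sets $Z_t^i(A',B')$ for $k_{D_i}$ eventually lie in any neighborhood of $Z_t(A',B')$, so
\[ m(Z_t(A',B'))\ge\limsup_i m_i(Z^i_t(A',B'))\ge\big(t(1-t)\big)^jm(A)^{1-t}m(B)^t . \]
Shrinking $A',B'$ to $A,B$ shows that $m$ satisfies $\BM_j$ on $U$.

\emph{Step 2: the support of $m$ contains a ball.} Let $S=\supp m$, and let $\gamma$ be the geodesic map of $D$ from Lemma \ref{lemm:unique}. Applying \eqref{eq:bm} to shrinking balls shows that
\begin{equation}\label{eq:convex}
x,y\in S\cap U\quad\Longrightarrow\quad\gamma(x,y,t)\in S\quad(0\le t\le1).
\end{equation}
Take a closed cube $\Sigma$ with $\overline B(p,r_0)\subset\Sigma\subset\overline B(p,r/2)$. Triangulate it by simplices of diameter at most $\eps$, and order the vertices. We define a continuous map $\Psi:\Sigma\to S$ by induction on skeleta. Send each vertex to a point of $S$ within distance $2\eps$. On a simplex with least vertex $v$, put
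\[ \Psi((1-t)v+ty)=\gamma(\Psi(v),\Psi(y),t) \]
for $y$ in the face opposite to $v$. These definitions agree on common faces.

By \eqref{eq:compare}, the images of adjacent vertices are at $k_D$-distance at most $5\eps/r$. Inductively, the image of an $i$-simplex lies within $k_D$-distance $5i\eps/r$ of the image of its least vertex. Since $i\le2n$, \eqref{eq:compare} and \eqref{eq:eps} give $|\Psi(x)-x|\le r_0/2$. In particular the image stays in $U$ at every stage, so it stays in $S$ by \eqref{eq:convex}.

For $z\in B(p,r_0/2)$, the map $x\mapsto z+x-\Psi(x)$ sends $\overline B(p,r_0)$ to itself. By Brouwer's theorem it has a fixed point, and there $\Psi(x)=z$. Thus $B(p,r_0/2)\subset S$, and $m$ is a Brunn--Minkowski measure on this ball. This contradicts the choice of $D$.
\end{proof}

\subsection{The Remaining Statements}

\begin{proof}[Proof of Corollary \ref{coro:smooth}]
Fix $s$, and suppose that $D\in\cU_s$ carries a measure $m$ as in the statement. Normalize it by $m(W_D)=1$. The $k_D$-diameter of $U$ is at most $2$, so $m$ satisfies $\BM_j$ on $U$ with $j$ depending only on $K$ and $N$.

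For $q\in\mathcal P$ we have $k_D(q,\cdot)\le4$ on $\overline{W_D}$. By \eqref{eq:compare}, $Z_t(\{q\},\overline{W_D})\subset\overline B(q,\eps)$ for $t=\eps/(4R)$. So \eqref{eq:mcp} bounds $m(\overline B(q,\eps))$ from below in terms of $K$, $N$ and $s$. All such domains therefore lie in a single $\cF_{s,j}$, which is nowhere dense. As the open sets $\cU_s$ cover $\cC_n$, the first assertion follows. The second follows because smooth strongly convex domains are dense.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:half}]
Write $z=(z_1,z')$. Let $g$ be a conformal map of $\Delta$ onto $\{|z_1|<1,\ \re z_1>0\}$ whose continuous extension takes $T$ onto the semicircle. Put
\[ \varphi=(g,0),\qquad P(z)=(0,z'),\qquad f(z)=g^{-1}(z_1),\qquad\Theta(z)=\max\{|z|^2-1,-\re z_1\}, \]
where the projection $P$ does not depend on $\zeta$. Then $X(z)=(0,z')$, and we claim that $\varphi$ is a disc of type $0$ in $H$.

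Condition (i) is trivial. By reflection, $g$ extends holomorphically across the interior of $T$. So $|z'|^2<1-|z_1|^2\le C(1-|f(z)|)$ when $f(z)$ is near $T'$, which is (ii). For $|\eta|=1$ and $Y=(0,Y')$ we always have $\Theta(\varphi(\eta)+Y)\le|Y|^2$. If $\eta\notin T''$, then $|g(\eta)|\le1-c$, so $\Theta(\varphi(\eta)+Y)\le0$ for small $Y$. This is (iii).

Let $D_0$ be the unit ball and $p=\varphi(0)$. The disc centered at $p$ in the $z_2$-direction is a complex geodesic of $D_0$, and its closure misses $\{\re z_1\le0\}$. Propositions \ref{prop:density} and \ref{prop:tube} now show that $H$ has no Brunn--Minkowski measure on any neighborhood of $p$.
\end{proof}

\section{Domains of Finite Type}

For a single smooth strongly convex domain, the Kobayashi metric is a smooth Finsler metric \cite{Le81}. Its weighted Ricci curvature with respect to a smooth measure is then bounded on compact sets, so the local statement of Theorem \ref{theo:main} cannot hold for such a domain. Corollary \ref{coro:smooth} shows that no global bound with finite $N$ holds uniformly over these domains, even among those close to the ball in the Hausdorff distance.

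We do not know whether every smoothly bounded convex domain of finite type satisfies some condition $\CD(K,N)$, with $K$ allowed to depend on the domain. Proposition \ref{prop:tube} requires the order of contact between $\partial D$ and the hyperplanes $E_\eta$ to take different values on two sets of positive length in the boundary of one disc. A change of order at isolated points is invisible to harmonic measure, and our argument gives nothing in that case. We expect, but have not proved, that a lower Ricci bound holds for convex domains with real-analytic boundary.

\end{document}
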